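\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bsig}{\boldsymbol{\sigma}}
\newcommand{\bom}{\boldsymbol{\omega}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
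\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\hT}{\widehat{\mathcal{T}}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\tK}{\widetilde{\mathscr{K}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}

\title[Universal Hitchin moduli spaces at arbitrary coupling]{Universal Hitchin moduli spaces at arbitrary coupling and the absence of K\"ahler extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the metric structure of the two universal Hitchin moduli spaces of \'Alvarez-C\'onsul, Garcia-Fernandez, Garc\'ia-Prada and Trautwein, for every coupling constant and on the whole irreducible locus. The two spaces are defined by equivalent equations, and their complex structures and coupling forms belong to a single explicit twistor family. We compute the signature and the degeneracy locus of each metric, and prove the expected weak coupling limit with its exact rate. We then show that indefinite signature cannot be avoided. For every complex structure in the family, and over every non-constant holomorphic disc in Teichm\"uller space, no K\"ahler metric on the total space restricts to Hitchin's metrics on the fibres.
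\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a closed oriented surface of genus $g\geqslant 2$, and let $G$ be a connected semisimple complex Lie group with maximal compact subgroup $K$. The variety $\cR$ of $G$-characters of $\pi_1(\Sigma)$, of a fixed topological type, depends only on the topology of $\Sigma$. A complex structure $J$ on $\Sigma$ identifies it with the moduli space of solutions of Hitchin's equations \cite{Hi1,Do1,Co}
\begin{equation}\label{eq:H}
F_A-\tfrac12[\psi\wedge\psi]=0,\qquad d_A\psi=0,\qquad d_A{*}\psi=0,
\end{equation}
for a connection $A$ on a principal $K$-bundle and an adjoint-valued $1$-form $\psi$. The irreducible locus $\cR^*$, of complex dimension $n=(2g-2)\dim G$, thereby acquires a hyperk\"ahler structure $(\bg,\bI,\bJ,\bK)$. Here $\bI$ is the complex structure of Higgs bundles and $\bJ$ is that of flat connections. As $J$ moves in Teichm\"uller space $\cT$, these metrics form a family on the fibres of a space $\cM\to\cT$. One would like to obtain all of them by restricting a single metric on the total space.

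\'Alvarez-C\'onsul, Garcia-Fernandez, Garc\'ia-Prada and Trautwein \cite{AGGT} study this problem by symplectic reduction. They fix an area form $\omega$ of total area $V$, a coupling constant $\alpha>0$ and a sign $\varepsilon$, and add to \eqref{eq:H} one of the equations
\begin{align}
S_J&=2\pi\chi(\Sigma)/V,\label{eq:cI}\\
S_J-\alpha\,{*}d\big(B(\Lambda_\omega F_A,*\psi)\big)&=2\pi\chi(\Sigma)/V.\label{eq:cJ}
\end{align}
Here $S_J$ is the scalar curvature of $\omega(\cdot,J\cdot)$ and $B$ is an invariant inner product on $\Lie K$. The two systems are called the \emph{coupled Hitchin equations} and the \emph{coupled harmonic equations}, respectively. Their main results \cite[Theorems 1.1 and 1.2]{AGGT} provide, for sufficiently small $\alpha$, a non-empty open subset $\cU^*_{\alpha,\varepsilon}$ of each moduli space. It carries a complex structure, $\II$ or $\JJ$, and a compatible tensor, $\bg^{\II}_{\alpha,\varepsilon}$ or $\bg^{\JJ}_{\alpha,\varepsilon}$, which is pseudo-K\"ahler for $\varepsilon=-1$ and possibly degenerate for $\varepsilon=1$. Two questions are left open there: whether $\bg^\JJ_{\alpha,\varepsilon}$ restricts to Hitchin's metric on the fibres, and whether the two tensors agree in an adiabatic limit $\alpha\to0$.

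Our first result removes the restriction on $\alpha$ and identifies the open sets. Let $\hT$ be the space of solutions of \eqref{eq:cI} modulo Hamiltonian diffeomorphisms, a K\"ahler manifold of dimension $4g-3$ fibring over $\cT$. A tangent vector $\mu$ to $\cT$ defines a quadratic Hitchin Hamiltonian on the fibre of $\cM$. The squared norm of its differential is a semipositive Hermitian form $Q(\mu)$, normalized in \eqref{eq:Q}. Let $q_1\leqslant\dots\leqslant q_{3g-3}$ be the eigenvalues of $Q$ with respect to the Weil--Petersson metric. All signatures are counted over $\CC$.

\begin{theorem}\label{thm:A}
Let $V>0$, $\alpha>0$ and $\varepsilon\in\{-1,1\}$ be arbitrary.
\begin{enumerate}
\item The coupled Hitchin equations and the coupled harmonic equations have the same solutions. For both systems, $\cU^*_{\alpha,\varepsilon}$ is the whole irreducible locus $\cU^*\cong\hT\times\cR^*$.
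\item The complex structures $\II$ and $\JJ$ on $\cU^*$ are integrable and independent of $\alpha$ and $\varepsilon$. The maps to $\hT$, and to the universal moduli spaces of Higgs bundles and of flat connections respectively, are holomorphic. Both $\bg^\II_{\alpha,\varepsilon}$ and $\bg^\JJ_{\alpha,\varepsilon}$ restrict to $\alpha\bg$ on the fibres over $\hT$.
\item If $\varepsilon=-1$, both tensors are pseudo-K\"ahler of signature $(n,4g-3)$.
\item If $\varepsilon=1$, the negative index of $\bg^\II_{\alpha,1}$ is $\#\{k:\alpha q_k>4\}$, and that of $\bg^\JJ_{\alpha,1}$ is $\#\{k:\alpha q_k>1\}$. The nullities count the cases of equality. For each tensor, every fibre over $\hT$ contains points where it is positive definite, points where it has negative index $3g-3$, and points where it is degenerate.
\end{enumerate}
\end{theorem}

Our second result relates the two structures. Let $\mathbf k_\alpha$ be the Riemannian metric on $\cU^*$ which equals $\alpha\bg$ on the fibres, equals the metric of $\hT$ on their $\bg^\II_{\alpha,\varepsilon}$-orthogonal complement, and makes the two orthogonal.

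\begin{theorem}\label{thm:B}
There is a smooth family $(\II_r,\bsig_r)$, $r\in[0,\infty)$, of complex structures and closed $(1,1)$-forms on $\cM$, restricting on the fibres to the K\"ahler structures of $\bg$ for
\[
\bI_r=\frac{1-r^2}{1+r^2}\,\bI+\frac{2r}{1+r^2}\,\bJ .
\]
The values $r=0$ and $r=1$ induce the two complex structures and coupling forms of \cite{AGGT}. For $r>0$, the space $(\cM,\II_r)$ is biholomorphic to $\cT\times\cR^*$.

Moreover, at every point of $\cU^*$, with $q=q_{3g-3}$, the operator norm of the difference of the two metrics is
\begin{equation}\label{eq:rate}
\big|\bg^\JJ_{\alpha,\varepsilon}-\bg^\II_{\alpha,\varepsilon}\big|_{\mathbf k_\alpha}=\tfrac14\Big(\alpha q+\sqrt{\alpha^2q^2+20\,\alpha q}\Big).
\end{equation}
As $\alpha\to0$, this is $O(\sqrt\alpha)$ on compact sets, but the convergence is not uniform on any fibre.
\end{theorem}

By Theorem \ref{thm:A}, no choice of parameters gives a positive definite metric. The existence of a K\"ahler metric with the prescribed restrictions to the fibres is singled out as a basic problem in \cite[Sections 3.1 and 3.2]{AGGT}. Our main result shows that no other construction can produce one, even locally over $\cT$ (cf.\ Theorem \ref{thm:rigid}).

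\begin{theorem}\label{thm:C}
Let $r\geqslant0$, let $\cB\to\cT$ be a non-constant holomorphic map from a connected complex manifold, and let $\cM_\cB$ be the pull-back of $(\cM,\II_r)$. No closed semipositive $(1,1)$-form on $\cM_\cB$ restricts to Hitchin's K\"ahler form $\bg(\bI_r\cdot,\cdot)$ on every fibre. In particular, no K\"ahler form does so.
\end{theorem}

The theorem applies to $\cB=\hT$, and so to $(\cU^*,\II)$ and $(\cU^*,\JJ)$. It assumes no symmetry, completeness or growth condition. Under a natural symmetry or growth condition we also classify all closed $(1,1)$-forms with these restrictions.

The proofs have three ingredients. The cubic term in \eqref{eq:cJ} vanishes identically on flat connections, and the indefinite metrics diagonalize along the orbits of the symmetry group. This leads to the formula
\[
\bsig_r(\cdot,\II_r\cdot)=\Big\|v-\big(r+\tfrac{1+r^2}{2}\,\bK\big)\Theta\mu\Big\|^2-\frac{(1+r^2)^2}{4}\,\|\Theta\mu\|^2
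\]
on $\cT\times\cR^*$, where $\|\Theta\mu\|^2=Q(\mu)$. Next, an averaging argument along the $\CC^*$-action shows that even the smallest eigenvalue of $Q$ is unbounded on every fibre. Finally, Liouville theorems on the fibres show that the negative term cannot be compensated by changing the closed form.

Several parts of this picture are known for $r=0$. Collier, Toulisse and Wentworth \cite[Theorems A--C]{CTW} construct the complex orbifold $(\cM,\II_0)$, the form $\bsig_0$ and the tensor $\Theta$, up to normalization, and prove that the horizontal part of $\bsig_0$ is a negative multiple of $Q$. They also exhaust $\cM$ by the open sets on which $\bsig_0$ plus a multiple of the Weil--Petersson form is K\"ahler. Theorem \ref{thm:C} shows that none of these sets contains a whole fibre. Hitchin \cite{Hi3} obtains $\II_0$ and $\bsig_0$ by averaging the isomonodromic connection over the circle. The form $Q$ is a multiple of the Levi form of the energy on $\cT$, studied by Toledo \cite{To} and To\v si\'c \cite{Ts}; see \cite{CTW,Hi3}. Li and Sheng \cite{LS} relate the flat and the Higgs fibrations by means of the fibrewise Hitchin metric, and Cao \cite{Cao} studies the singular strata for $\mathrm{SL}_N(\CC)$, which we do not consider. The fibrewise twistor family goes back to Hitchin, Deligne and Simpson \cite{Hi1,Si2}. To our knowledge, the forms $\bsig_r$ for $r\neq0,1$, the reduced formula for $r>0$, the determination of $\cU^*_{\alpha,\varepsilon}$, the limit \eqref{eq:rate} and Theorem \ref{thm:C} are new.

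\section{Hitchin's equations over Teichm\"uller space}

\subsection{The configuration space}

We follow the conventions of \cite{AGGT}. Fix a principal $K$-bundle $E_K$ over $\Sigma$, and write $\Omega^k$ for the $k$-forms with values in its adjoint bundle. Let $\sJ$ be the space of complex structures on $\Sigma$ compatible with the orientation. It has the complex structure $\dot J\mapsto J\dot J$ and the K\"ahler metric
\[
\bg_\sJ(\dot J_1,\dot J_2)=\frac12\int_\Sigma\tr(\dot J_1\dot J_2)\,\omega .
\]
Let $\sX$ be the space of triples $x=(J,A,\psi)$, with $J\in\sJ$, $A$ a connection on $E_K$ and $\psi\in\Omega^1$.

For $\beta\in\Omega^1$ and an endomorphism $C$ of $T\Sigma$, put $\beta(C)=\beta\circ C$. We set $J\beta=-\beta(J)=*\beta$ and $\langle\beta,\beta'\rangle=\int_\Sigma B(\beta\wedge J\beta')$. If $C$ is trace-free, as $\dot J$ and $J\dot J$ are, evaluation on a frame gives
\begin{equation}\label{eq:tracefree}
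B(\beta(C)\wedge\beta')=-B(\beta\wedge\beta'(C)),\qquad[\psi\wedge\psi(C)]=0 .
\end{equation}

A tangent vector to $\sX$ is written $X=(\dot J,v)$, with $v=(a,\dot\psi)\in W:=\Omega^1\oplus\Omega^1$. The space $W$ has the metric $\bg(v,v)=\|a\|^2+\|\dot\psi\|^2$ and the complex structures
\[
\bI v=(Ja,-J\dot\psi),\qquad\bJ v=(-\dot\psi,a),\qquad\bK v=\bI\bJ v=(-J\dot\psi,-Ja).
\]
We shall constantly use the linear maps
\[
\bP u=(d_Au,[\psi,u])\quad(u\in\Omega^0),\qquad\theta(\dot J)=(\psi(\dot J),0),
\]
both with values in $W$. Since $\psi(J\dot J)=J(\psi(\dot J))$, we have $\theta(J\dot J)=\bI\theta(\dot J)$. The \emph{energy} is $\cE=\|\psi\|^2$, and the \emph{Higgs field} is $\varphi=i\psi^{1,0}$.

\subsection{The moduli spaces}\label{ssec:facts}

Let $\sZ\subset\sX$ be the set of solutions of \eqref{eq:H}. A solution is \emph{irreducible} if $\ker\bP=0$, and such solutions form a subset $\sZ^*$. For a solution and $r>0$, the complex connection
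\begin{equation}\label{eq:Dr}
D_r=A+i\big(r^{-1}\psi^{1,0}+r\,\psi^{0,1}\big)
\end{equation}
is flat. Let $\overline M_J$ be the moduli space of solutions with fixed $J$, and let $M_J$ be its irreducible locus, a hyperk\"ahler orbifold. Tensors on orbifolds are understood in uniformizing charts. We use the following standard facts.

\begin{enumerate}
\item[(F1)] The space $\overline M_J$ is homeomorphic to the moduli space of polystable $G$-Higgs bundles. For each $r>0$, the holonomy of $D_r$ is a homeomorphism $\overline M_J\to\cR$. The subset $M_J$ corresponds to stable Higgs bundles and to $\cR^*$, respectively. See \cite{Hi1,Do1,Co,Si1} and \cite[Section 4]{Si2}.
\item[(F2)] The variety of homomorphisms $\pi_1(\Sigma)\to G$ of a given topological type is irreducible \cite{Li}. Hence $M_J$ is connected and dense in $\overline M_J$. It contains points with $\psi=0$, since stable bundles exist in every topological type \cite{Ra}.
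\item[(F3)] The Hitchin map, given by homogeneous generators $p_j$ of the invariant polynomials evaluated on $\varphi$, is proper and surjective on $\overline M_J$ \cite{Hi2,Fa}.
\item[(F4)] The space $\hT$ is the K\"ahler quotient of $\sJ$ by the Hamiltonian diffeomorphisms \cite{Do2,Fj}. Its tangent space at $J$ is the complex subspace of those $\dot J$ which preserve $S_J$ to first order and are orthogonal to $L_yJ$ for all Hamiltonian vector fields $y$. The projection $\hT\to\cT$ is a holomorphic submersion with fibres diffeomorphic to $H^1(\Sigma,\RR)$.
\end{enumerate}

We write $\bg_{\hT}$ and $\bom_{\hT}$ for the K\"ahler structure of $\hT$. The orthogonal complement of the fibre in $T\hT$ consists of the $\dot J$ orthogonal to $L_yJ$ for all vector fields $y$. The induced metric on $T\cT$ is the Weil--Petersson metric $\bg_{WP}$, and this fixes its normalization.

The complement of $M_J$ in $\overline M_J$ has complex codimension at least two, in each of the algebraic structures in (F1). Indeed, a reducible reductive representation factors through a maximal proper Levi subgroup $L$. The character variety of $L$ has dimension $(2g-2)\dim L+2$, and $\dim L\leqslant\dim G-2$.

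Let $\Aut_0$ be the group of automorphisms of $E_K$ covering diffeomorphisms isotopic to the identity. The \emph{extended gauge group} $\tK\subset\Aut_0$ consists of those covering Hamiltonian diffeomorphisms. Define $\cM=\sZ^*/\Aut_0$. The map $\sJ\to\cT$ is a principal bundle \cite{EE}, so (F1) with $r=1$ gives
\begin{equation}\label{eq:product}
\cM\cong\cT\times\cR^* .
\end{equation}
The harmonic reduction of an irreducible flat connection depends smoothly on $J$ and on the connection. This follows from the implicit function theorem, since the linearized equation is given by the invertible operator $\bP^*\bP$. Thus $\cM$ is a smooth orbifold, and $\sZ^*\to\cM$ has smooth local lifts.

\subsection{Decoupling of the scalar equation}

\begin{lemma}\label{lem:decouple}
For every $(J,A,\psi)\in\sX$ one has $B(\Lambda_\omega[\psi\wedge\psi],*\psi)=0$. Consequently, for every $\alpha$, the coupled harmonic equations and the coupled Hitchin equations have the same solutions, and their linearizations have the same kernel.
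\end{lemma}

\begin{proof}
Let $\psi_1,\psi_2$ be the components of $\psi$ in an oriented orthonormal frame. Then $\Lambda_\omega[\psi\wedge\psi]=2[\psi_1,\psi_2]$, which is orthogonal to $\psi_1$ and $\psi_2$ because $B$ is invariant. So $F_A$ may be replaced in \eqref{eq:cJ} by $F_A-\frac12[\psi\wedge\psi]$, the left-hand side of the first equation in \eqref{eq:H}.
\end{proof}

Let $\cU^*$ be the space of irreducible solutions of either system modulo $\tK$. Diffeomorphisms isotopic to the identity act trivially on $\cR$, and therefore
\begin{equation}\label{eq:U}
\cU^*=\hT\times_\cT\cM\cong\hT\times\cR^* .
\end{equation}

\section{A twistor family of coupling forms}

In this section we construct $(\II_r,\bsig_r)$ on $\sX$ and compute its reduction to $\cM$. By a \emph{coupling form} we mean a closed $(1,1)$-form which restricts to the given K\"ahler forms on the fibres. The orthogonal complements of the fibres then define a symplectic Ehresmann connection. We neither use nor claim that its parallel transport is holomorphic.

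\subsection{The family on the configuration space}

For $r\geqslant0$ put
\[
c=\frac{1-r^2}{1+r^2},\qquad s=\frac{2r}{1+r^2},\qquad e=\frac{1+r^2}{2},
\]
so that $c^2+s^2=1$, $es=r$, $ec=1-e$ and $rs=1-c$. The operators $\bI_r=c\,\bI+s\,\bJ$ and $\bJ_r=c\,\bJ-s\,\bI$ satisfy $\bI_r\bJ_r=\bK$. For $X=(\dot J,v)$ write $\theta=\theta(\dot J)$ and
\[
w=v-(r+e\bK)\theta .
\]
We use $(\dot J,w)$ as linear coordinates on $T_x\sX$, and define
\begin{equation}\label{eq:def}
\II_r(\dot J,w)=(J\dot J,\bI_rw),\qquad\bg_r(X,X)=\|w\|^2-e^2\|\theta\|^2,\qquad\bsig_r=\bg_r(\II_r\cdot,\cdot).
\end{equation}
In the coordinates $(\dot J,v)$ one finds
\[
\II_r(\dot J,v)=\big(J\dot J,\ \bI_rv+c(\bJ-r\bI)\theta\big).
\]
Thus $\II_0$ and $\II_1$ are the complex structures $\II$ and $\JJ$ of \cite{AGGT}. Since $\bK\theta=(0,-\psi(J\dot J))$, the tensors $\bg_0$ and $\bg_1$ are those of \cite[Corollaries 5.7 and 3.7]{AGGT}. All these tensors are invariant under $\Aut_0$.

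Consider the $1$-forms and the $2$-form on $\sX$ given by
\begin{gather*}
\kappa(X)=-\langle a,\psi\rangle,\qquad\lambda(X)=\tfrac12\langle\psi(\dot J),\psi\rangle,\\
\omega_\bI(X_1,X_2)=\bg(\bI v_1,v_2)=\int_\Sigma B(a_1\wedge a_2)-\int_\Sigma B(\dot\psi_1\wedge\dot\psi_2).
\end{gather*}
The form $\omega_\bI$ has constant coefficients, so it is closed.

\begin{proposition}\label{prop:closed}
One has $\bsig_r=c\,\omega_\bI+s\,d\kappa+(e-c)\,d\lambda$. In particular, $\bsig_r$ is closed.
\end{proposition}

\begin{proof}
The variation of $J\psi$ is $J\dot\psi-\psi(\dot J)$. Differentiating $\kappa=-\int B(a\wedge J\psi)$ therefore gives
\[
d\kappa(X_1,X_2)=\bg(\bJ v_1,v_2)+\bg(v_1,\bI\theta_2)-\bg(v_2,\bI\theta_1).
\]
Next, $\lambda=-\frac12\int B(\psi(J\dot J)\wedge\psi)$, and the exterior derivative of the $1$-form $J\dot J$ on $\sJ$ is $[\dot J_1,\dot J_2]$. Using \eqref{eq:tracefree} we obtain
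\[
d\lambda(X_1,X_2)=\bg(v_1,\bJ\theta_2)-\bg(v_2,\bJ\theta_1)+\bg(\bI\theta_1,\theta_2).
\]
Now put $b=r+e\bK$ and $b'=\bI_rb=s\,\bI+(e-c)\bJ$. Expanding \eqref{eq:def},
\begin{align*}
\bsig_r(X_1,X_2)={}&\bg(\bI_rv_1,v_2)+\bg(v_1,b'\theta_2)-\bg(v_2,b'\theta_1)\\
&+\bg\big((r-e\bK)b'\theta_1,\theta_2\big)-e^2\bg(\bI\theta_1,\theta_2).
\end{align*}
The operator $(r-e\bK)b'$ equals $(e^2+e-c)\bI$ plus a multiple of $\bJ$. Since $\bg(\bJ\theta_1,\theta_2)=0$, the last line equals $(e-c)\bg(\bI\theta_1,\theta_2)$. Comparing the three formulas proves the claim.
\end{proof}

The circle acts on $\sX$ by $\psi\mapsto R\psi$, where $R=\cos\vartheta-\sin\vartheta\,J$. This multiplies $\varphi$ by $\exp(i\vartheta)$ and preserves $\sZ$. For $r=0$, the differential of this map acts on $w=(w',w'')$ by $(w',Rw'')$ and preserves $\|\theta\|$. Hence the circle preserves $\II_0$ and $\bsig_0$.

\subsection{Restriction to the space of solutions}

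Fix $x\in\sZ$, and let $T_x\sZ$ be the kernel of the linearization of \eqref{eq:H}. Pairing the three linearized equations with $u\in\Omega^0$ and integrating by parts, we see that $(\dot J,v)\in T_x\sZ$ if and only if
\begin{equation}\label{eq:lin}
\bg(\bI\bP u,v)=0,\qquad\bg(\bK\bP u,v)=0,\qquad\bg(\bJ\bP u,v)=\bg(\bI\bP u,\theta)
\end{equation}
for all $u$. These conditions hold when $\dot J=0$ and $v\in\im\bP$, by gauge invariance. Since $\bP^*\bP$ is elliptic, we get the usual orthogonal decomposition
\[
W=\cH\oplus\im\bP\oplus\bI\im\bP\oplus\bJ\im\bP\oplus\bK\im\bP .
\]
The space $\cH$ is quaternionic, and equals $T_xM_J$ when $x$ is irreducible. A subscript $h$ denotes the projection to $\cH$.

\begin{lemma}\label{lem:tangent}
For every $\dot J$ there are $u_0,u_1\in\Omega^0$ with
\[
\theta=\theta_h+\bP u_0+\bI\bP u_1 .
\]
A vector $(\dot J,v)$ lies in $T_x\sZ$ if and only if $v=v_h+\bP u+\bJ\bP u_1$ for some $u\in\Omega^0$. In that case
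\begin{equation}\label{eq:w}
w=w_h+\bP(u-ru_0)+e\,(\bJ_r\bP u_1-\bK\bP u_0).
\end{equation}
\end{lemma}

\begin{proof}
The products $\bg(\bK\bP u,\theta)$ and $\bg(\bJ\bP u,\theta)$ are the integrals of $B(u,[\psi\wedge\psi(C)])$ for $C=\dot J$ and $C=J\dot J$. They vanish by \eqref{eq:tracefree}, which gives the first statement. The second is a restatement of \eqref{eq:lin}. Finally, \eqref{eq:w} follows from $\bK\bI=\bJ$ and $(1-e)\bJ-r\bI=e\bJ_r$.
\end{proof}

The next identities are the basis for the rest of the paper.

\begin{proposition}\label{prop:key}
For $X,X'\in T_x\sZ$, in the notation of Lemma \ref{lem:tangent},
\begin{align}
\bg_r(X,X)&=\|w_h\|^2-e^2\|\theta_h\|^2+\|\bP(u-ru_0)\|^2,\label{eq:gZ}\\
\bsig_r(X,X')&=\bg(\bI_rw_h,w'_h)-e^2\bg(\bI\theta_h,\theta'_h).\label{eq:sZ}
\end{align}
Furthermore, the subspace $\mathcal S_r\subset T_x\sZ$ defined by $\bP(u-ru_0)=0$ is preserved by $\II_r$.
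\end{proposition}

\begin{proof}
The last summand of \eqref{eq:w} has squared norm $e^2(\|\bP u_0\|^2+\|\bP u_1\|^2)$, which equals $e^2\|\theta-\theta_h\|^2$. This proves \eqref{eq:gZ}.

Replacing $\dot J$ by $J\dot J$ replaces $(u_0,u_1)$ by $(-u_1,u_0)$. On the other hand,
\[
\bI_r(\bJ_r\bP u_1-\bK\bP u_0)=\bJ_r\bP u_0+\bK\bP u_1 .
\]
Comparing with \eqref{eq:w} shows that $\II_r$ preserves $\mathcal S_r$. The same identity shows that the non-harmonic parts of $\bg(\bI_rw,w')$ and of $e^2\bg(\bI\theta,\theta')$ are both equal to
\[
e^2\big(\bg(\bP u_0,\bP u_1')-\bg(\bP u_1,\bP u_0')\big).
\]
Here we use that $\bI_r\im\bP$ is orthogonal to $w'$. This proves \eqref{eq:sZ}.
\end{proof}

An element $\xi\in\Lie\Aut_0$ is determined by the vector field $y$ that it covers and by its vertical part $u\in\Omega^0$ with respect to $A$. We denote its action on $x$ by Lie derivative by $L_\xi x$.

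\begin{lemma}\label{lem:orbit}
For $x\in\sZ$ one has
\[
L_\xi x=\big(L_yJ,\ \bP u+\bJ\bP(\psi(y))\big),\qquad\theta(L_yJ)=\bP(\psi(Jy))+\bI\bP(\psi(y)).
\]
\end{lemma}

\begin{proof}
Since $d_A\psi=0$, the Lie derivatives of $A$ and $\psi$ are $d_Au+i_yF_A$ and $d_A(\psi(y))+[\psi,u]$. The first formula follows from $i_yF_A=-[\psi,\psi(y)]$.

Take now $u=0$. Since $d_AJ\psi=0$, the Lie derivative of $J\psi$ is $-d_A(\psi(Jy))$. By the Leibniz rule it is also $Jd_A(\psi(y))-\psi(L_yJ)$. This gives the first component of the second formula. The second component reads $0=-i_{Jy}F_A+Ji_yF_A$, which holds for every $2$-form on a surface.
\end{proof}

\subsection{Descent to the moduli space}

By Lemma \ref{lem:orbit}, $\theta(\dot J)_h$ depends only on the class $\mu\in T\cT$ of $\dot J$. We define
\begin{equation}\label{eq:Q}
\Theta\mu=\theta(\dot J)_h,\qquad Q(\mu)=\|\Theta\mu\|^2 .
\end{equation}
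Then $\Theta(i\mu)=\bI\Theta\mu$, so $Q$ is Hermitian. Since $|\psi(\dot J)|^2=\frac12\tr(\dot J^2)|\psi|^2$ pointwise,
\begin{equation}\label{eq:Qupper}
Q(\mu)\leqslant C\,\cE\,|\mu|^2,
\end{equation}
with $C$ locally uniform on $\cT$.

For irreducible $x$, Lemmas \ref{lem:tangent} and \ref{lem:orbit} show that the map $(\dot J,v)\mapsto(\mu,v_h)$ from $T_x\sZ$ to $T\cT\oplus\cH$ is onto, and that its kernel is the tangent space to the $\Aut_0$-orbit. Thus $T\cM=T\cT\oplus\cH$. From now on a tangent vector to $\cM$ is written $(\mu,v)$ with $v\in\cH$, and $w$ stands for $v-(r+e\bK)\Theta\mu$.

\begin{theorem}\label{thm:twistor}
For every $r\geqslant0$, the formulas
\begin{equation}\label{eq:M}
\II_r(\mu,w)=(i\mu,\bI_rw),\qquad\bg_r=\|w\|^2-e^2Q(\mu),\qquad\bsig_r=\bg_r(\II_r\cdot,\cdot)
\end{equation}
define an integrable complex structure and a closed $(1,1)$-form on $\cM$. Furthermore:
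\begin{enumerate}
\item $(\cM,\II_0)$ is the universal moduli space of stable $G$-Higgs bundles.
\item For $r>0$, the pair consisting of $J$ and the holonomy of $D_r$ defines a biholomorphism $(\cM,\II_r)\to\cT\times\cR^*$. The lift of $\mu$ which is tangent to the first factor of this product has
\begin{equation}\label{eq:iso}
w=-e\,(r^{-1}+\bK)\,\Theta\mu .
\end{equation}
\item $\bsig_1=\frac12dd^c\cE$, where $d^c\cE=-d\cE\circ\II_1$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:sZ}, the pull-back of $\bsig_r$ to $\sZ^*$ is the restriction of the closed form in Proposition \ref{prop:closed}. Pulling back by local lifts shows that $\bsig_r$ is closed on $\cM$. The projection $\mathcal S_r\to T\cM$ is onto, and it intertwines \eqref{eq:def} and \eqref{eq:M}.

Let $r>0$. We can write $D_r=A-\frac csJ\psi+\frac is\psi$. Define a real isomorphism $T$ from $W$ to the complexification of $\Omega^1$ by
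\[
T(a,\dot\psi)=a-\tfrac csJ\dot\psi+\tfrac is\dot\psi .
\]
Direct substitution gives $T\bI_r=iT$ and $T\bP u=d_{D_r}u$. The variation of $D_r$ is
\[
\dot D_r=T\big(v+\tfrac cs\theta\big)=T\big(w+e(r^{-1}+\bK)\theta\big).
\]
We also have the quaternionic identity
\[
\bI_r(r^{-1}+\bK)=r^{-1}\bI+\bJ=(r^{-1}+\bK)\bI .
\]
It shows that $\dot D_r$ is complex linear in $X$. Together with \eqref{eq:w}, it also shows that for $X\in T_x\sZ$ the non-harmonic part of $w+e(r^{-1}+\bK)\theta$ lies in $\im\bP+\bI_r\im\bP$. This subspace is $T^{-1}(\im d_{D_r})$. Hence the class of $\dot D_r$ in $T\cR^*=H^1(D_r)$ is that of
\[
T\big(w_h+e(r^{-1}+\bK)\Theta\mu\big).
\]
The map $T\colon\cH\to H^1(D_r)$ is injective, and so is an isomorphism by dimension. Therefore the map in (2), which is bijective by (F1), has invertible complex linear differential. This proves (2), and the integrability of $\II_r$ for $r>0$.

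The tensor $\II_r$ is smooth in $r\in[0,\infty)$, so its Nijenhuis tensor also vanishes at $r=0$. The complex structure of the universal moduli space of Higgs bundles is the one induced by $\II_0$ on $\sX$ \cite[Section 5.1]{AGGT}. Since $\mathcal S_0$ is $\II_0$-invariant, (1) follows.

Finally, on $\sX$ one has $d\cE=2\langle\dot\psi,\psi\rangle-\int B(\psi\wedge\psi(\dot J))$, whence $\frac12d^c\cE=\kappa+\lambda$ for $r=1$. The forms $\kappa$ and $\lambda$ vanish on $L_\xi x$, by Lemma \ref{lem:orbit}, the equations \eqref{eq:H} and the invariance of $B$. So they descend to $\cM$. Evaluating on $\mathcal S_1$ shows that $\frac12d^c\cE=\kappa+\lambda$ on $\cM$ too, and (3) follows from Proposition \ref{prop:closed}.
\end{proof}

\begin{remark}
The circle acts on each fibre by isometries, fixing $\bI$ and rotating $\bJ$ and $\bK$. Pulling back $(\II_r,\bsig_r)$ by this action extends all our results to every complex structure of the twistor sphere other than $-\bI$.
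\end{remark}

\section{Universal moduli spaces for arbitrary coupling}

\subsection{Gauge fixing}

Consider on $\sX$ the tensor $\bg_{r,\alpha,\varepsilon}=\varepsilon\bg_\sJ+\alpha\bg_r$. For $r=0$ and $r=1$ it is $\bg^\II_{\alpha,\varepsilon}$ and $\bg^\JJ_{\alpha,\varepsilon}$. In \cite[Sections 4.2 and 5.4]{AGGT}, the set $\cU^*_{\alpha,\varepsilon}$ is defined by the injectivity of the infinitesimal action of $\tK$ composed with its formal adjoint for this tensor. This condition says that the bilinear form
\begin{equation}\label{eq:gram}
(\xi,\xi')\longmapsto\bg_{r,\alpha,\varepsilon}(L_\xi x,L_{\xi'}x)
\end{equation}
on $\Lie\tK$ has trivial kernel. The tangent space of the moduli space is then identified with the \emph{gauge fixed} vectors, that is, the solutions of the linearized coupled equations which are orthogonal to the $\tK$-orbit. The complex structure and the metric are obtained by restriction to these vectors. We adopt the same definitions for every $r$.

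\begin{proposition}\label{prop:gauge}
Let $x$ solve the coupled equations, and let $r\geqslant0$, $\alpha>0$, $\varepsilon=\pm1$. The form \eqref{eq:gram} has trivial kernel if and only if $x$ is irreducible. The gauge fixed vectors are the elements of $\mathcal S_r$ with $\dot J\in T_J\hT$. The resulting complex structure on $\cU^*$ is that of the fibre product $\hT\times_\cT(\cM,\II_r)$, and the resulting metric is
\begin{equation}\label{eq:metric}
\bg_{r,\alpha,\varepsilon}=\varepsilon\,\bg_{\hT}-\alpha e^2Q+\alpha\|w\|^2 .
\end{equation}
The associated $2$-form is the closed form $\varepsilon\bom_{\hT}+\alpha\bsig_r$.
\end{proposition}

\begin{proof}
Let $\xi'=(y,u')\in\Lie\tK$, and let $X\in T_x\sZ$ be as in Lemma \ref{lem:tangent}. By \eqref{eq:gZ} and Lemma \ref{lem:orbit},
\begin{equation}\label{eq:pair}
\bg_{r,\alpha,\varepsilon}(X,L_{\xi'}x)=\varepsilon\,\bg_\sJ(\dot J,L_yJ)+\alpha\,\bg\big(\bP(u-ru_0),\bP(u'-r\psi(Jy))\big).
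\end{equation}
The Hamiltonian vector field $y$ and the section $u'-r\psi(Jy)$ can be chosen independently. Hence $X$ is orthogonal to the orbit if and only if $X\in\mathcal S_r$ and $\dot J$ is orthogonal to $L_yJ$ for all Hamiltonian $y$.

Apply this to $X=L_\xi x$, where $\xi=(y,u)$ lies in the kernel of \eqref{eq:gram}. We get $L_yJ=0$, so $y=0$ because $g\geqslant2$, and then $\bP u=0$. Conversely, $\ker\bP$ is contained in the kernel of \eqref{eq:gram}. This proves the first statement.

The description of the gauge fixed vectors follows from \eqref{eq:pair}, Lemma \ref{lem:decouple} and (F4). They form an $\II_r$-invariant subspace, which $(\dot J,w_h)$ maps isomorphically onto $T_J\hT\oplus\cH$. The remaining statements follow from Proposition \ref{prop:key} and Theorem \ref{thm:twistor}.
\end{proof}

\subsection{Growth of the horizontal part}\label{ssec:growth}

Fix $J$. For $t>0$, let $m_t$ be the $\bI$-holomorphic automorphism of $M_J$ which multiplies the Higgs field by $t$. The generator of this action is $\nu=(0,\psi)_h$, and $d\cE=2\bg(\nu,\cdot)$ on $M_J$. Thus
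\begin{equation}\label{eq:flow}
\|\nu\|^2\leqslant\cE,\qquad0\leqslant d\cE(\nu)\leqslant2\cE,\qquad\cE\leqslant m_t^*\cE\leqslant t^2\cE\quad(t\geqslant1).
\end{equation}

For $\mu=[\dot J]$, consider the function $\lambda_\mu=\frac12\langle\psi(\dot J),\psi\rangle$ on $M_J$. Up to a fixed non-zero complex factor in the pairing, it is the real part of the Serre pairing of $\mu$ with the holomorphic quadratic differential $B(\varphi,\varphi)$. In particular $m_t^*\lambda_\mu=t^2\lambda_\mu$. Its gradient is $\bJ\Theta\mu$, so $Q(\mu)=\|d\lambda_\mu\|^2$.

\begin{proposition}\label{prop:growth}
For every $J$, the smallest eigenvalue $q_1$ of $Q$ is unbounded on $M_J$.
\end{proposition}

\begin{proof}
By (F2), (F3) and Sard's theorem, the map $B(\varphi,\varphi)$ to the space of holomorphic quadratic differentials is a submersion on a non-empty open subset of $M_J$. So we can choose a relatively compact ball $O$ in the manifold locus of $M_J$, and $\delta>0$, such that $\|d\lambda_\mu\|\geqslant\delta|\mu|$ on $O$ for all $\mu$.

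With $d^c$ taken for $\bI$, we have $L_\nu\omega_\bI=d\big(\bg(\bI\nu,\cdot)\big)=\frac12dd^c\cE$. Integrating, for $t\geqslant1$,
\[
m_t^*\omega_\bI=\omega_\bI+dd^cF_t,\qquad F_t=\frac12\int_1^tm_\tau^*\cE\,\frac{d\tau}{\tau}.
\]
By \eqref{eq:flow}, $0\leqslant F_t\leqslant t^2\cE/4$. Fix a non-zero cut-off function $\chi\geqslant0$ supported in $O$. Then
\[
\int\chi\,m_t^*\omega_\bI\wedge\omega_\bI^{n-1}=\int\chi\,\omega_\bI^n+\int F_t\,dd^c\chi\wedge\omega_\bI^{n-1}\leqslant Ct^2 .
\]
Hence there is a point $x_t\in O$ at which the trace of $m_t^*\bg$ with respect to $\bg$ is at most $C_1^2t^2$, with $C_1$ independent of $t$. In particular $m_t^*\bg\leqslant C_1^2t^2\bg$ at $x_t$.

Given $\mu$, choose a unit vector $v$ at $x_t$ with $d\lambda_\mu(v)\geqslant\delta|\mu|$. The vector $m_{t*}v$ has norm at most $C_1t$, and $d\lambda_\mu(m_{t*}v)\geqslant\delta t^2|\mu|$. Therefore $Q(\mu)\geqslant(\delta t/C_1)^2|\mu|^2$ at $m_t(x_t)$, for all $\mu$ simultaneously.
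\end{proof}

\subsection{Signature and the weak coupling limit}

We can now prove the first two theorems of the introduction.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Parts (1) and (2) follow from Lemma \ref{lem:decouple}, the identification \eqref{eq:U}, Theorem \ref{thm:twistor} and Proposition \ref{prop:gauge}.

In \eqref{eq:metric}, the term $\alpha\|w\|^2$ contributes $n$ positive directions. The remaining form on $T\hT$ has, with respect to $\bg_{\hT}$, the eigenvalue $\varepsilon$ with multiplicity $g$ and the eigenvalues $\varepsilon-\alpha e^2q_k$. Since $e^2=\frac14$ for $r=0$ and $e^2=1$ for $r=1$, we obtain (3) and the formulas in (4).

Let $\varepsilon=1$. Every fibre contains points with $\psi=0$, where $Q=0$ and the metric is positive definite. By Proposition \ref{prop:growth} it also contains points with $\alpha e^2q_1>1$, where the negative index is $3g-3$. The fibre is connected, so the metric degenerates somewhere on it.
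\end{proof}

\begin{remark}
The question in \cite{AGGT} about the restriction of $\bg^\JJ_{\alpha,\varepsilon}$ is phrased for the fibres over $\cT$. Such a fibre is $F\times M_J$, where $F$ is a fibre of $\hT\to\cT$. As $\mu=0$ along it, \eqref{eq:metric} restricts to the orthogonal product of $\varepsilon\bg_{\hT}|_F$ and $\alpha\bg$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The first part is Theorem \ref{thm:twistor} together with Proposition \ref{prop:gauge}. For the second, let $w=v-\frac12\bK\Theta\mu$ be the coordinate for $r=0$, so that $\mathbf k_\alpha=\bg_{\hT}+\alpha\|w\|^2$. The coordinate for $r=1$ is $w-(1+\frac12\bK)\Theta\mu$. Hence \eqref{eq:metric} gives
\[
\bg^\JJ_{\alpha,\varepsilon}-\bg^\II_{\alpha,\varepsilon}=\alpha\Big(\tfrac12Q(\mu)-\bg\big(w,(2+\bK)\Theta\mu\big)\Big).
\]
We have $\|(2+\bK)\Theta\mu\|^2=5Q(\mu)$. The absolute value of the difference is largest, among unit vectors, when $\mu$ is a top eigenvector of $Q$ and $w$ is a negative multiple of $(2+\bK)\Theta\mu$. So the operator norm is the maximum of
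\[
\tfrac12\alpha q\,z_1^2+\sqrt{5\alpha q}\;z_1z_2\qquad\text{on}\quad z_1^2+z_2^2=1,
\]
which is \eqref{eq:rate}. The function $q$ is continuous, and it is unbounded on each fibre by Proposition \ref{prop:growth}.
\end{proof}

\begin{remark}
The limit proposed in \cite{AGGT} allows a second coupling constant $\tilde\alpha$ for $\bg^\II$. Restriction to the fibres shows that convergence with respect to $\mathbf k_\alpha$ forces $\tilde\alpha/\alpha\to1$. The complex structures do not converge as $\alpha\to0$, since they do not depend on $\alpha$. It is the parameter $r$ that deforms $\JJ$ into $\II$.
\end{remark}

\section{K\"ahler extensions of Hitchin's metrics}

In this section we prove Theorem \ref{thm:C}. In the first two subsections $J$ is fixed, and constants may depend on $J$ and $r$.

\subsection{Energy and holonomy}

Choose generators $\gamma_j$ of $\pi_1(\Sigma)$, and put $\|\rho\|=\max_j\|\Ad\rho(\gamma_j)^{\pm1}\|\geqslant1$ for a representation $\rho$. For $r=1$, the next lemma is a consequence of the minimizing property of harmonic maps. For other values of $r$ we adapt the convexity argument of Donaldson and Corlette \cite{Do1,Co}.

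\begin{lemma}\label{lem:energy}
Let $r>0$. If $\rho$ represents the holonomy of $D_r$ at $x\in M_J$, then $\cE(x)\leqslant C(1+\log\|\rho\|)^2$.
\end{lemma}

\begin{proof}
Write $D_r=A_0+i\psi_0$, with $\psi_0=\psi/s$ and $A_0=A-cJ\psi_0$. The last equation in \eqref{eq:H} becomes
\begin{equation}\label{eq:twisted}
d_{A_0}J\psi_0=-c\,[\psi_0\wedge\psi_0],\qquad|c|<1 .
\end{equation}
Given $u\in\Omega^0$, let $A_t+i\psi_t=\exp(-itu)\circ D_r\circ\exp(itu)$. Then $\dot A_t=[u,\psi_t]$ and $\dot\psi_t=d_{A_t}u$. Hence $\ddot\psi_t=N^2\psi_t$, where $N=(-\ad_u^2)^{1/2}$ is a pointwise semipositive operator. Define
\[
f(t)=\langle\dot\psi_t,\psi_t\rangle-c\int_\Sigma B([u,\psi_t]\wedge\psi_t).
\]
Integration by parts and \eqref{eq:twisted} give $f(0)=0$. Moreover,
\[
f'(t)=\|\dot\psi_t\|^2+\|N\psi_t\|^2-2c\int_\Sigma B([u,\psi_t]\wedge\dot\psi_t)\geqslant0 .
\]
The operator $J\ad_u$ on $\Omega^1$ is symmetric with square $N^2$. So $f\geqslant0$ implies
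\[
\langle\dot\psi_t,\psi_t\rangle\geqslant-|c|\,\langle N\psi_t,\psi_t\rangle\qquad(0\leqslant t\leqslant1).
\]

On an eigenspace of $N$ with eigenvalue $\ell>0$, at a point of $\Sigma$,
\[
\psi_t=\frac{\sinh\ell(1-t)}{\sinh\ell}\,\psi_0+\frac{\sinh\ell t}{\sinh\ell}\,\psi_1,\qquad\int_0^1\ell\,\frac{\sinh^2\ell t}{\sinh^2\ell}\,dt\leqslant\frac12 .
\]
The last bound follows from $\sinh\leqslant\cosh$. By Minkowski's inequality,
\[
\int_0^1\langle N\psi_t,\psi_t\rangle\,dt\leqslant\tfrac12(\|\psi_0\|+\|\psi_1\|)^2 .
\]
Combining the inequalities gives $\|\psi_0\|^2-\|\psi_1\|^2\leqslant|c|(\|\psi_0\|+\|\psi_1\|)^2$, and so
\[
\|\psi_0\|\leqslant\frac{1+|c|}{1-|c|}\,\|\psi_1\| .
\]

As $u$ varies, $\|\psi_1\|^2$ runs through the energies of all smooth $\rho$-equivariant maps $\widetilde\Sigma\to G/K$, up to a fixed factor. It remains to construct one such map of small energy. Fix a triangulation of $\Sigma$ and a lift of each vertex, and send these lifts to the base point $o\in G/K$. Extend equivariantly, by geodesics on the edges and by geodesic coning on the triangles. Since $G/K$ has non-positive curvature, the Lipschitz constant of this map is at most $C\max_jd(o,\rho(\gamma_j)o)\leqslant C'\log\|\rho\|$. Smoothing the map completes the proof.
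\end{proof}

\subsection{Liouville theorems}

We first record a topological fact; compare \cite{AB,BMP}.

\begin{lemma}\label{lem:b1}
$H^1(M_J,\RR)=0$.
\end{lemma}

\begin{proof}
Let $\cN$ be the orbifold of stable $G$-bundles of the given topological type. Its cotangent bundle is a non-empty Zariski open subset of the connected complex orbifold $(M_J,\bI)$. Restriction to such a subset is injective on $H^1$, so it suffices to show that $H^1(\cN,\RR)=0$.

Let $G_i$ be the simple factors of the universal cover of $G$. Then $\cN$ is a finite quotient of $\prod_i\mathscr C_i^s/\mathscr G_i$. Here $\mathscr C_i$ is the affine space of holomorphic structures on the corresponding factor of the adjoint bundle, and $\mathscr C_i^s$ is the stable locus. The group $\mathscr G_i$ is the gauge group with fibre $G_i$. It is connected, because $G_i$ is $2$-connected, and it acts on $\mathscr C_i^s$ with finite stabilizers.

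A non-stable bundle reduces to a maximal parabolic subgroup $P\subset G_i$ whose adjoint bundle has degree $d\geqslant0$. By Riemann--Roch, such bundles have codimension at least $(g-1)\dim(G_i/P)+d$. This is at least two, unless $g=2$, $G_i=\mathrm{SL}_2(\CC)$ and $d=0$, which requires even degree. Outside this case $\mathscr C_i^s$ is simply connected, and so is the quotient. In the remaining case the quotient is the complement of a Kummer quartic in $\mathbb P^3$ \cite{NR}, whose first homology group is $\mathbb Z/4$.
\end{proof}

In particular, closed $1$-forms on $M_J$ are exact, and real pluriharmonic functions are real parts of holomorphic functions.

We shall use one compactness property. If $p_j$ has degree $d_j$, then $|p_j(\varphi)|^{2/d_j}\leqslant C|\psi|^2$ pointwise. Integrating, and using that the Hitchin base is finite-dimensional, gives $\|p_j(\varphi)\|\leqslant C\cE^{d_j/2}$. So by (F3) there is a compact set $Y\subset\overline M_J$ such that
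\begin{equation}\label{eq:compact}
m_{1/t}(x)\in Y\qquad\text{for all }x\in M_J,\quad t=1+\sqrt{\cE(x)} .
\end{equation}

\begin{proposition}\label{prop:liouville}
\leavevmode
\begin{enumerate}
\item A circle-invariant holomorphic function on $(M_J,\bI)$ is constant.
\item Let $r>0$, and let $\phi$ be a real pluriharmonic function on $(M_J,\bI_r)$. Suppose that, for some $C$ and $k$, either $\phi\geqslant-C(1+\cE)^k$ or $\|d\phi\|\leqslant C(1+\cE)^k$. Then $\phi$ is constant.
\end{enumerate}
\end{proposition}

\begin{proof}
For each $r\geqslant0$, give $\overline M_J$ the structure of irreducible variety from (F1) and (F2). The orbifold $M_J$ is normal and its complement has codimension at least two. So every $\bI_r$-holomorphic function $f$ on $M_J$ extends to the normalization of $\overline M_J$. In particular, $f$ is bounded on $Y\cap M_J$.

In case (1), $f$ is $\CC^*$-invariant. By \eqref{eq:compact} and density, the extension of $|f|$ attains its supremum on the compact preimage of $Y$. Hence $f$ is constant.

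In case (2), write $\phi=\re f$. Suppose first that the gradient bound holds. Integrating along the orbit from $m_{1/t}(x)$ to $x$, and using \eqref{eq:flow} and \eqref{eq:compact}, we get
\[
|\phi|\leqslant C'+C(1+\cE)^k\sqrt\cE\,\log(1+\sqrt\cE).
\]
So it suffices to treat the lower bound on $\phi$.

Identify $(M_J,\bI_r)$ with $\cR^*$, and pull $f$ back to the variety of irreducible homomorphisms in $\Hom(\pi_1(\Sigma),G)$ of the given type. This variety is irreducible, so any two of its points lie on an irreducible algebraic curve in it. The normalization of such a curve is a compact Riemann surface with finitely many punctures. In a coordinate $z$ at a puncture, the entries of $\Ad\rho(\gamma_j)^{\pm1}$ are meromorphic. Lemma \ref{lem:energy} gives $\re f\geqslant-C|\log|z||^{2k}$ for small $|z|$.

Write $f=\sum_la_lz^l$. The mean of $\re f$ over the circle $|z|=\varrho$ is independent of $\varrho$. So the mean of $|\re f|$ is $O(|\log\varrho|^{2k})$. The same bound then holds for the Fourier coefficients $a_{-l}\varrho^{-l}+\bar a_l\varrho^l$ of $2\re f$, and this forces $a_{-l}=0$ for $l>0$. Thus $f$ extends holomorphically to the compact curve, and is constant on it.
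\end{proof}

\subsection{Rigidity and non-existence}

Fix $r\geqslant0$ and a holomorphic map $j\colon\cB\to\cT$ from a complex manifold. Let $\pi\colon\cM_\cB\to\cB$ be the pull-back of $(\cM,\II_r)$. For $\mu\in T\cB$, we abbreviate $Q(dj(\mu))$ to $Q(\mu)$, and similarly for $\Theta$.

\begin{definition}
An \emph{extension} is a closed real $(1,1)$-form $\Omega$ on $\cM_\cB$ which restricts to $\bg(\bI_r\cdot,\cdot)$ on every fibre. Its \emph{horizontal part} in the direction $\mu\in T_t\cB$ is the function on $\pi^{-1}(t)$ given by
\[
h_\Omega(\mu)=\min\{\Omega(X,\II_rX):d\pi(X)=\mu\}.
\]
\end{definition}

The minimum exists because $\Omega$ is positive on the fibres. It is attained at the lift of $\mu$ orthogonal to the fibre. For example, $\bsig_r$ is an extension with horizontal part $-e^2Q$.

\begin{theorem}\label{thm:rigid}
Let $\Omega$ be an extension.
\begin{enumerate}
\item If $\mu\in T_t\cB$ and $dj(\mu)\neq0$, then $h_\Omega(\mu)$ is unbounded below on $\pi^{-1}(t)$.
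\item Suppose that $r=0$ and $\Omega$ is circle-invariant, or that $r>0$ and each function $h_\Omega(\mu)$ is bounded below by a polynomial in $\cE$. Then $\Omega=\bsig_r+\pi^*\gamma$ for a closed $(1,1)$-form $\gamma$ on $\cB$.
\item If $\cB$ is open in $\cT$, then $\bsig_r+\pi^*\gamma$ is everywhere non-degenerate if and only if $-\gamma$ is a K\"ahler form. Its signature is then $(n,3g-3)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The form $\eta=\Omega-\bsig_r$ is closed, of type $(1,1)$, and vanishes on the fibres. In holomorphic coordinates $(t_k,z_a)$ adapted to $\pi$,
\[
\eta=i\sum\big(p_{k\bar l}\,dt_k\wedge d\bar t_l+\beta_{a\bar l}\,dz_a\wedge d\bar t_l+\overline{\beta_{a\bar l}}\,dt_l\wedge d\bar z_a\big).
\]
The equation $d\eta=0$ implies
\begin{equation}\label{eq:closedeta}
\frac{\partial\beta_{a\bar l}}{\partial\bar z_b}=0,\qquad\frac{\partial\beta_{a\bar l}}{\partial z_b}=\frac{\partial\beta_{b\bar l}}{\partial z_a},\qquad\frac{\partial p_{k\bar l}}{\partial z_a}=\frac{\partial\beta_{a\bar l}}{\partial t_k}.
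\end{equation}
For $\mu\in T_t\cB$ with a lift $\tilde\mu$, let $\beta_\mu$ be the restriction of $\eta(\tilde\mu,\II_r\cdot)$ to the fibre. It does not depend on the lift. By \eqref{eq:closedeta}, it is the real part of a closed holomorphic $1$-form. So by Lemma \ref{lem:b1}, $\beta_\mu=d\re f_\mu$ for a holomorphic function $f_\mu$ on the fibre.

If all the $\beta_\mu$ vanish, then $\eta$ is annihilated by vertical vectors. Being closed, it is then a pull-back $\pi^*\gamma$, because the fibres are connected.

\smallskip
\emph{The case $r=0$.} Suppose first that $\Omega$ is circle-invariant. Then so are $\eta$ and $df_\mu$. Rotation by $\vartheta$ changes $f_\mu$ by a constant which is continuous, additive and periodic in $\vartheta$, hence zero. By Proposition \ref{prop:liouville}(1), $\beta_\mu=0$. This proves (2).

For general $\Omega$, the circle average is an invariant extension, and so has the form $\bsig_0+\pi^*\gamma$. If $h_\Omega(\mu)\geqslant-C$ on the fibre, the same bound holds for the average, because the circle preserves the set of lifts of $\mu$. That is,
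\[
\gamma(\mu,i\mu)-\tfrac14Q(\mu)\geqslant-C .
\]
By Proposition \ref{prop:growth}, this forces $dj(\mu)=0$, which proves (1).

\smallskip
\emph{The case $r>0$.} By Theorem \ref{thm:twistor}, $\cM_\cB=\cB\times\cR^*$ as a complex orbifold. Take product coordinates and the product lift $\tilde\mu$. The function $p_\mu=\eta(\tilde\mu,\II_r\tilde\mu)$ is globally defined on the fibre, and it is pluriharmonic by \eqref{eq:closedeta}. Let $\tilde w=-e(r^{-1}+\bK)\Theta\mu$ be the coordinate \eqref{eq:iso} of $\tilde\mu$, so that $\|\tilde w\|^2=e^2(1+r^{-2})Q(\mu)$. For $X=\tilde\mu+v$ with $v$ vertical,
\[
\Omega(X,\II_rX)=\|\tilde w+v\|^2-e^2Q(\mu)+p_\mu+2\beta_\mu(v).
\]
Minimizing over $v$, and writing $\beta_\mu^\sharp$ for the vector dual to $\beta_\mu$, we obtain
\begin{equation}\label{eq:h}
h_\Omega(\mu)=p_\mu+e^2r^{-2}Q(\mu)-\|\beta_\mu^\sharp+\tilde w\|^2 .
\end{equation}

Suppose that $h_\Omega(\mu)$ is bounded below by a polynomial in $\cE$. By \eqref{eq:Qupper} and \eqref{eq:h}, so is $p_\mu$. Hence $p_\mu$ is constant, by Proposition \ref{prop:liouville}(2). Now \eqref{eq:h} and \eqref{eq:Qupper} bound $\|\beta_\mu\|$ by a polynomial in $\cE$. A second application of Proposition \ref{prop:liouville}(2), to $\re f_\mu$, gives $\beta_\mu=0$. This proves (2).

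In particular, if $h_\Omega(\mu)$ is bounded below, then \eqref{eq:h} reduces to $h_\Omega(\mu)=p_\mu-e^2Q(\mu)$ with $p_\mu$ constant. As before, Proposition \ref{prop:growth} forces $dj(\mu)=0$, which proves (1).

\smallskip
Finally, the horizontal part of $\bsig_r+\pi^*\gamma$ is $\gamma(\mu,i\mu)-e^2Q(\mu)$. If $\gamma$ is negative definite, so is this form. Conversely, suppose that it is everywhere non-degenerate. Its signature is then constant on each fibre, so it is negative definite by Proposition \ref{prop:growth}. At a point with $\psi=0$ it equals $\gamma(\mu,i\mu)$. This proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
A semipositive extension has $h_\Omega\geqslant0$. By Theorem \ref{thm:rigid}(1), this implies $dj=0$, so $j$ is constant.
\end{proof}

\begin{remark}
Theorem \ref{thm:C} fails if one allows the metric on each fibre to be rescaled. Take $r=1$, and a coordinate ball $|t|<1/L$ about a given point of $\cT$, with $L$ large. Put $a=1+L|t|^2$ and $\Omega=\frac12dd^c\big(a(1+\cE)\big)$. This form restricts to $a(t)\,\bg(\bJ\cdot,\cdot)$ on the fibres, where $1\leqslant a\leqslant1+1/L$. For $X=(\mu,v)$ we have
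\begin{gather*}
\bg_1(X,X)\geqslant\tfrac12\|v\|^2-C\cE|\mu|^2,\qquad|da(\mu)|\leqslant2|\mu|,\\
|d\cE(X)|\leqslant C\big(\sqrt\cE\,\|v\|+\cE|\mu|\big),
\end{gather*}
where $|\mu|$ is the Euclidean norm and $C$ is independent of $L$. Expanding $\Omega$ by means of Theorem \ref{thm:twistor}(3) gives
\[
\Omega(X,\II_1X)\geqslant\tfrac14\|v\|^2+(2L-C')(1+\cE)|\mu|^2 .
\]
So $\Omega$ is K\"ahler for large $L$. Thus, locally over $\cT$, there are K\"ahler metrics whose restrictions to the fibres are arbitrarily close to Hitchin's metrics, although none has exactly these restrictions.
\end{remark}

\begin{remark}
Without the hypotheses of Theorem \ref{thm:rigid}(2), our argument shows that a non-degenerate extension over an open subset of $\cT$ is indefinite. We do not know whether its negative index must be $3g-3$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AGGT} L. \'Alvarez-C\'onsul, M. Garcia-Fernandez, O. Garc\'ia-Prada and S. Trautwein, \emph{Universal Hitchin moduli spaces}, arXiv:2512.07553.

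\bibitem{AB} M. F. Atiyah and R. Bott, \emph{The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A \textbf{308} (1983), 523--615.

\bibitem{BMP} I. Biswas, S. Mukhopadhyay and A. Paul, \emph{Fundamental group of moduli of principal bundles on curves}, arXiv:1609.06436.

\bibitem{Cao} S. Cao, \emph{Stratification of the universal moduli space of $\mathrm{SL}_r(\CC)$-Higgs bundles}, arXiv:2610.00378.

\bibitem{CTW} B. Collier, J. Toulisse and R. Wentworth, \emph{Higgs bundles, isomonodromic leaves and minimal surfaces}, arXiv:2512.07152.

\bibitem{Co} K. Corlette, \emph{Flat $G$-bundles with canonical metrics}, J. Differential Geom. \textbf{28} (1988), 361--382.

\bibitem{Do1} S. K. Donaldson, \emph{Twisted harmonic maps and the self-duality equations}, Proc. London Math. Soc. \textbf{55} (1987), 127--131.

\bibitem{Do2} S. K. Donaldson, \emph{Remarks on gauge theory, complex geometry and $4$-manifold topology}, Fields Medallists' Lectures, World Scientific, 1997, 384--403.

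\bibitem{EE} C. J. Earle and J. Eells, \emph{A fibre bundle description of Teichm\"uller theory}, J. Differential Geom. \textbf{3} (1969), 19--43.

\bibitem{Fa} G. Faltings, \emph{Stable $G$-bundles and projective connections}, J. Algebraic Geom. \textbf{2} (1993), 507--568.

\bibitem{Fj} A. Fujiki, \emph{Moduli space of polarized algebraic manifolds and K\"ahler metrics}, Sugaku Expositions \textbf{5} (1992), 173--191.

\bibitem{Hi1} N. J. Hitchin, \emph{The self-duality equations on a Riemann surface}, Proc. London Math. Soc. \textbf{55} (1987), 59--126.

\bibitem{Hi2} N. J. Hitchin, \emph{Stable bundles and integrable systems}, Duke Math. J. \textbf{54} (1987), 91--114.

\bibitem{Hi3} N. J. Hitchin, \emph{A universal Higgs bundle moduli space}, arXiv:2603.21712.

\bibitem{Li} J. Li, \emph{The space of surface group representations}, Manuscripta Math. \textbf{78} (1993), 223--243.

\bibitem{LS} N. Li and M. Sheng, \emph{Connections, metrics and Higgs fields on complex fiber bundles}, arXiv:2602.13838.

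\bibitem{NR} M. S. Narasimhan and S. Ramanan, \emph{Moduli of vector bundles on a compact Riemann surface}, Ann. of Math. \textbf{89} (1969), 14--51.

\bibitem{Ra} A. Ramanathan, \emph{Stable principal bundles on a compact Riemann surface}, Math. Ann. \textbf{213} (1975), 129--152.

\bibitem{Si1} C. T. Simpson, \emph{Moduli of representations of the fundamental group of a smooth projective variety II}, Publ. Math. IH\'ES \textbf{80} (1994), 5--79.

\bibitem{Si2} C. T. Simpson, \emph{The Hodge filtration on nonabelian cohomology}, Algebraic Geometry, Santa Cruz 1995, Proc. Sympos. Pure Math. \textbf{62}, Part 2, Amer. Math. Soc., 1997, 217--281.

\bibitem{To} D. Toledo, \emph{Hermitian curvature and plurisubharmonicity of energy on Teichm\"uller space}, Geom. Funct. Anal. \textbf{22} (2012), 1015--1032.

\bibitem{Ts} O. To\v si\'c, \emph{Non-strict plurisubharmonicity of energy on Teichm\"uller space}, arXiv:2305.05626.

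\end{thebibliography}

\end{document}
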